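\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}
\title{Edge kink: change of metric signature without time symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Signature change through a zero of $g_{00}$ is studied for a kink of any finite order on an arbitrary hypersurface, with no symmetry assumed. The dominant energy condition leaves two kinds of transition. The first is the familiar totally geodesic one. The second, called here an edge kink, has order at least three. We construct exact vacuum edge kinks which have bounded curvature and are not continuations of regular time symmetric data. The data of analytic edge kinks approximate all nondegenerate maximal vacuum data on any closed three-manifold, outside an arbitrarily small ball. In the smooth category, every globally hyperbolic vacuum space-time without local Killing fields occurs, unchanged outside the causal future and past of such a ball. Signature change therefore does not select the initial state. Vacuum kinks with arbitrarily long inflation exist if and only if $\Lambda>0$.
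\end{abstract}
\maketitle

\section{Introduction}

Metrics which are Euclidean in one region and Lorentzian in another appear in quantum cosmology \cite{HH,Sakh}, in classical models of the early universe \cite{Ellis,Hay,Dray} and in differential geometry \cite{HR,Laf,RT}. The established picture for the Einstein equations is due to Gibbons and Hartle \cite{GH}, Hayward \cite{Hay}, and Kossowski and Kriele \cite{KK}. If $\det g$ has a simple zero on a spacelike hypersurface and the stress tensor is bounded, the hypersurface is totally geodesic, and analytic data on it determine a solution on both sides. A vacuum universe then starts from a moment of time symmetry. We call such solutions real tunneling geometries, as in \cite{GH}. When the degenerate direction is tangent to the hypersurface, a simple zero is known to produce divergences \cite{AL}.

Bondarenko and De La Hoz-Coronell \cite{BD} modeled the transition by the kink $g_{00}=\tanh\lambda t$. They solved the most singular part of the equations with an exponential ansatz and a divergent pressure, and interpreted the growing solutions as inflation without additional fields. Singh and Bondarenko \cite{SB} have since proposed a related mechanism in which the inverse metric degenerates. That class of metrics is not treated here.

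We keep the starting point of \cite{BD}, a component $g_{00}$ which changes sign on a hypersurface $\Psi=0$. The zero may now have any finite order, the hypersurface need not be spacelike, and no ansatz is made for the spatial metric.

The first question is which junctions the Einstein equations allow. Theorem \ref{T1} gives a dichotomy under the dominant energy condition alone. Theorem \ref{T2} describes the analytic vacuum solutions of both kinds. The first kind reproduces the picture above. The second kind does not, and as far as we know it is new.

The second question is what the transition implies for the Lorentzian universe. Our main result, Theorem \ref{T3}, shows that a transition of the second kind can be attached to a generic vacuum universe, with no time symmetry. This also settles the status of inflation in these models.

Section \ref{S2} puts the metric in a normal form. Section \ref{S3} contains the junction conditions and the local solutions. Section \ref{S4} contains the construction of cosmological data and the discussion of inflation, and the last section summarizes the results.

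\section{Modeling a general kink}\label{S2}

Let $g$ be a smooth symmetric tensor on a four-manifold, degenerate on a connected hypersurface $\Sigma$. It has signature $(-,+,+,+)$ on one side and $(+,+,+,+)$ on the other; the overall sign is opposite to that of \cite{BD}. We call $g$ a \emph{kink of order} $m$ if it has rank three on $\Sigma$ and $\det g$ vanishes to order exactly $m$ at every point of $\Sigma$. The number $m$ is odd. The kernel of $g$ on $\Sigma$ is a line field, called the radical.

Near a point of $\Sigma$ choose a function $t$ with $dt\neq0$ on the radical. Then $g$ is positive definite on the level sets of $t$. Hence there is a unique smooth field $\partial_t$ orthogonal to them with $dt(\partial_t)=1$. Carrying the spatial coordinates along it, we get
\begin{equation}\label{met}
g=-\varphi\,dt^2+h_{ij}(t,x)\,dx^idx^j,\qquad \varphi=-\frac{\det g}{\det h}=\Psi^m .
\end{equation}
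Here $\Psi$ is smooth, $\Sigma=\{\Psi=0\}$ and $d\Psi\ne0$ on $\Sigma$. The radical is spanned by $\partial_t$. A dot will denote $\partial_t$, so the radical is transverse to $\Sigma$ exactly where $\dot\Psi\neq0$. The solutions of \cite{BD} have $m=1$ and $\Psi=\tanh\lambda t$.

Let $\nabla$ be the connection of $h$, unless it acts on the four-dimensional curvature $\Rm$. Put
\begin{equation}
P=\tfrac12\dot h,\qquad \pi=P-(\tr P)h,\qquad K=|\varphi|^{-1/2}P,\qquad n=|\varphi|^{-1/2}\partial_t .
\end{equation}
The extrinsic curvature $K$ of the slices may be singular on $\Sigma$, but $P$ is smooth. The field equations are $G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}$. A vacuum kink is one with $T_{\mu\nu}=0$ on both sides of $\Sigma$.

\section{Einstein equations near the hypersurface of transition}\label{S3}

For $\varphi>0$ the standard $3+1$ decomposition of (\ref{met}) gives
\begin{align}
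2\varphi\,G_{nn}&=\varphi R(h)+(\tr P)^2-|P|^2,\label{E1}\\
2\varphi^{3/2}G_{ni}&=2\varphi\nabla^j\pi_{ij}-\pi_{ij}\nabla^j\varphi,\label{E2}\\
\varphi R_{ij}&=\dot P_{ij}-\frac{\dot\varphi}{2\varphi}P_{ij}+(\tr P)P_{ij}-2P_{ik}P^k{}_j+\varphi R_{ij}(h)-\frac12\nabla_i\nabla_j\varphi+\frac{\nabla_i\varphi\nabla_j\varphi}{4\varphi}.\label{E3}
\end{align}
Assume the dominant energy condition on the Lorentzian side. It bounds all orthonormal components of $T_{\mu\nu}$ by $T_{nn}$, so $|R_{ij}|\le C(1+|G_{nn}|)$. By (\ref{E1}), $\varphi R_{ij}=O(\varphi+|P|^2)$. Substituting $\varphi=\Psi^m$ in (\ref{E3}) we find, as $\Psi\to0^+$,
\begin{equation}\label{key}
\dot P-\frac{m\dot\Psi}{2\Psi}P-\frac{m(m-2)}{4}\Psi^{m-2}\,\nabla\Psi\otimes\nabla\Psi=O\big(|P|^2+\Psi^{m-1}\big).
\end{equation}

For $m=1$ the pole in (\ref{key}) gives $\dot\Psi P=\frac12\nabla\Psi\otimes\nabla\Psi$ on $\Sigma$. Since $d\Psi\neq0$, this forces $\dot\Psi\ne0$ everywhere on $\Sigma$.

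Let $m\geq3$, and let $U\subset\Sigma$ be the open set where $\dot\Psi\neq0$. Suppose that $P=\Psi^jQ$ near $U$, with $Q$ smooth and $0\le j\le m-2$. Then (\ref{key}) reads
\[
(j-m/2)\,\dot\Psi\,\Psi^{j-1}Q=O(\Psi^j).
\]
As $m$ is odd, $Q=0$ on $U$. By induction $P=\Psi^{m-1}Q$ near $U$, and the terms of order $\Psi^{m-2}$ in (\ref{key}) give
\begin{equation}\label{closed}
\dot\Psi\,Q=\frac m2\,\nabla\Psi\otimes\nabla\Psi\qquad\text{on }U.
\end{equation}
On $U$ the tensor $Q$ is a multiple of the $(m-1)$-th transverse derivative of the smooth tensor $P$. It therefore stays bounded near any limit point of $U$. If $\dot\Psi$ vanished at such a point, (\ref{closed}) would give $d\Psi=0$ there. So $U$ is closed, and it is either empty or all of $\Sigma$.

When $U=\Sigma$ we may take a defining function of $\Sigma$ as the time, so that $\varphi=t^mu$ with $u>0$. Now (\ref{E3}) gives
\[
\dot P-\frac{m}{2t}P=O(|P|+t^m).
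\]
The same induction runs for $j=0,\dots,m$ and yields $P=O(t^{m+1})$. Thus $K=O(\tau)$, where $\tau=\int_0^t\sqrt{|\varphi|}\,dt$ is the proper time. The components $R_{ij}$ are bounded by (\ref{E3}). The Gauss and Codazzi equations then bound the whole curvature in an orthonormal frame $(n,e_i)$. We have proved the following.

\begin{theorem}\label{T1}
A kink of order $m$ which obeys the dominant energy condition on the Lorentzian side is of one of two kinds.
\begin{enumerate}
\item A \emph{time kink}: the radical is everywhere transverse to $\Sigma$. Then $K=O(\tau)$ for any slicing which contains $\Sigma$, and the curvature is bounded near $\Sigma$.
\item An \emph{edge kink}: the radical is everywhere tangent to $\Sigma$. Then $m\ge3$.
\end{enumerate}
\end{theorem}

We now solve the vacuum equations in the analytic category, beginning with the time kink. Look for a new time $t'=tv$ with $g^{-1}(dt',dt')=-t'^{\,-m}$. The equation for $v$ is
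\begin{equation}
t\dot v=-v+\sqrt u\,v^{-m/2}\big(1+t^{m+2}v^m|\nabla v|^2\big)^{1/2},\qquad v|_{t=0}=u^{1/(m+2)} .
\end{equation}
We use the theorem of G\'erard and Tahara \cite{GT}. It says that an analytic equation $t\dot v=F(t,x,v,\nabla v)$ has an analytic solution with $v|_{t=0}=v_0$ if, at $t=0$ and $v=v_0$, both $F$ and $\partial F/\partial(\nabla v)$ vanish and $\partial F/\partial v$ is not a positive integer. Here $\partial F/\partial v=-1-m/2$. So we may assume $\varphi=t^m$.

Equation (\ref{E3}) with $R_{ij}=\Lambda h_{ij}$ then determines all Taylor coefficients of $h$ from $h|_\Sigma$, again because $j\neq m/2$. Equation (\ref{E1}) gives $R(h|_\Sigma)=2\Lambda$. The analytic development of the data $(h|_\Sigma,0)$ is even in Gaussian time, so it has the form $-d\tau^2+H(\tau^2,x)$. Substituting
\begin{equation}\label{sub}
\tau^2=4t^{m+2}/(m+2)^2
\end{equation}
gives a kink with the same Taylor series as $g$. Hence it equals $g$.

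For an edge kink, $\Sigma$ is a union of $t$-lines. Locally
\begin{equation}\label{edge}
\varphi=r(x)^m\,u(t,x),\qquad u>0,\qquad dr\ne0\ \text{ on }\ S=\{r=0\}.
\end{equation}
The two dangerous terms in (\ref{E3}) are now regular. Indeed $\dot\varphi/\varphi=\dot u/u$, and $\nabla\varphi\otimes\nabla\varphi/\varphi$ is divisible by $r^{m-2}$. So $R_{ij}=\Lambda h_{ij}$ is a Cauchy--Kovalevskaya system for $h$ across $r=0$. The constraints are
\begin{equation}\label{con}
\varphi\,\big(R(h)-2\Lambda\big)+(\tr P)^2-|P|^2=0,\qquad 2\Psi\,\nabla^j\pi_{ij}=m\,\pi_{ij}\nabla^j\Psi .
\end{equation}
Take analytic data which satisfy (\ref{con}) at $t=0$. For $r>0$ the Bianchi identity propagates the constraints in the usual way. After multiplication by powers of $\varphi$ all the field equations are analytic identities, so they also hold for $r<0$.

The junction condition is contained in (\ref{con}). On $\Sigma$ the second equation says that the mixed components of $P$ and its trace along $S$ vanish. The first then says that the whole tangential part of $P$ vanishes. Thus
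\begin{equation}
P\propto dr\otimes dr\qquad\text{on }\Sigma .
\end{equation}
The metric of $S$ is therefore independent of $t$, and the $t$-lines in $\Sigma$ have zero length. Metrically $\Sigma$ is a two-dimensional edge.

The data we shall use have a branch point at this edge. Let $S$ be connected, and suppose that at $t=0$
\begin{equation}\label{branch}
P=\sqrt u\;r^{(m+3)/2}\,k,\qquad k\ \text{analytic},\qquad \tr k=0,\qquad k\not\equiv0\ \text{near }S.
\end{equation}
Then $K=r^{3/2}k$ for $r>0$ and $K=\pm|r|^{3/2}k$ for $r<0$. By analyticity, (\ref{con}) holds as soon as $(h,K)$ satisfies the ordinary vacuum constraints for $r>0$.

Let $m\ge7$, so that $(m+3)/2\le m-2$. In (\ref{E3}) the terms without $P$ are divisible by $r^{m-2}$, and $P$ enters with no spatial derivatives. By induction on the Taylor coefficients in $t$, the tensor $P$ stays divisible by $r^{(m+3)/2}$. Hence $K$ is $|r|^{3/2}$ times an analytic tensor for all small $t$. The Gauss, Codazzi and Einstein equations show that the curvature is bounded.

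Such a solution is not a real tunneling geometry in unusual coordinates. To see this, for any $m\geq3$, write $K=r^\beta\tilde k$ at $t=0$, with $\beta\ge\frac32$ a half-integer and $\tilde k$ analytic and not identically zero on $S$. From $\dv K=0$ we get $\tilde k(\nabla r,\cdot)=0$ on $S$. So a tangential component $\tilde k_{AB}$ is nonzero at some point of $S$. From that point follow the $h$-geodesic normal to $S$ into the Euclidean side. Let $s$ be its arc length, and let $e_i$ be an $h$-parallel orthonormal frame with $e_1$ tangent to it. The Codazzi equation gives
\begin{equation}
\Rm(n,e_B,e_1,e_A)=\pm(\nabla_1K_{AB}-\nabla_AK_{1B})=c\,s^{\beta-1}\big(1+O(s)\big),\qquad c\ne0 .
\end{equation}

Every frame component of $\Rm$ is either analytic in $s$ or $s^{\beta-1}$ times an analytic function. The connection coefficients of the frame $(n,e_i)$ along the curve are $s^\beta$ times analytic functions. Put $j=\beta-\frac12$. Derivatives of all these functions of order less than $j$ are bounded. So the $j$-th covariant derivative of $\Rm$ along the curve grows like $s^{-1/2}$. That derivative is a combination of the tensors $\nabla^i\Rm$, $i\le j$, with bounded coefficients. As the metric is positive definite here, one of the scalars $|\nabla^i\Rm|^2$ is unbounded.

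This scalar is an analytic function divided by a power of $\varphi$. It therefore has a pole at $s=0$, and it is unbounded on the Lorentzian side too. In a real tunneling geometry all such scalars are bounded near the transition.

\begin{theorem}\label{T2}
Analytic vacuum kinks of order $m$ have the following local description.
\begin{enumerate}
\item A time kink is obtained by the substitution (\ref{sub}) from the development of analytic data with $K=0$ and $R(h)=2\Lambda$. The order and profile of the kink are coordinate choices.
\item For odd $m\geq 3$ and any analytic $\varphi$ of the form (\ref{edge}), edge kinks correspond one to one to analytic solutions $(h,P)$ of (\ref{con}) at $t=0$.
\item If these data have the form (\ref{branch}), some scalar $|\nabla^i\Rm|^2$ has a pole along a curve crossing $\Sigma$. The solution is then not a real tunneling geometry. Its curvature is nevertheless bounded near $\Sigma$ when $m\ge7$.
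\end{enumerate}
\end{theorem}

For $m=1$ the first item is the known result of \cite{Hay,KK}. It remains to show that data of the form (\ref{branch}) exist, and to find how many there are.

\section{Cosmological data of an edge kink and the question of inflation}\label{S4}

Let $X$ be a connected three-manifold with smooth vacuum data $(h,K)$, and let $B$ be an arbitrarily small coordinate ball around a point $p$. We want to place a Euclidean region inside $B$ while keeping the data outside. Write $J=-\Delta+|K|^2-\Lambda$. Two situations are considered.
\begin{enumerate}
\item[(A)] $X$ is closed, $\tr K=0$ and $J$ is invertible. Either $K=0$, or $h$ has no nonzero conformal Killing field.
\item[(B)] $X$ is a Cauchy surface of a smooth vacuum space-time. No open subset of some space-time neighborhood of $p$ carries a nonzero Killing field.
\end{enumerate}
In (A), invertibility of $J$ is automatic if $\Lambda<0$, or if $\Lambda=0$ and $K\not\equiv0$. In (B) there is no condition on topology or mean curvature. The hypothesis of (B) is known to be generic in large classes of data \cite{BCS}.

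In case (B) we first make the slice maximal near $p$. In Gaussian coordinates over $X$ consider a graph $\tau=\delta^2f(x/\delta)$, with $f$ defined on the unit ball and zero on its boundary. Its mean curvature depends smoothly on $\delta$ and equals $\Delta f+\tr K(p)$ at $\delta=0$. By the implicit function theorem it vanishes for a suitable smooth $f$ when $\delta$ is small. The slope of the graph is $O(\delta)$. So cutting off $f$ gives a spacelike slice which is maximal near $x=0$ and equals $X$ outside $B$. We rename this slice $X$, and its point $x=0$ becomes $p$.

From now on $Y=X$ in case (A). In case (B), $Y\subset B$ is a closed ball around $p$ on which $\tr K=0$. It is taken so small that the hypothesis on Killing fields applies in it and $J$ is invertible with Dirichlet conditions. All elliptic problems in case (B) carry Dirichlet conditions. Fix a ball $B'\ni p$ with closure in the interior of $Y\cap B$, and an integer $\ell$. We use the conformal method \cite{York}. Write
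\[
(LW)_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac23h_{ij}\dv W .
\]
On trace-free tensors $L^*=-2\dv$. A trace-free tensor with zero divergence is called TT.

\emph{Step 1: an analytic background.} By Theorem 2.1 of \cite{BCS}, an open and dense condition on the five-jet of a metric at $p$ excludes conformal Killing fields near $p$. Analytic tensors are dense in $C^\infty(Y)$. So we can choose an analytic metric $h_0$, as close to $h$ as we wish, with no nonzero conformal Killing field on any connected neighborhood of $p$. Until Step 5 all operators refer to $h_0$.

If $K=0$, put $\sigma_0=0$. Otherwise let $K_0$ be the $h_0$-trace-free part of $K$, solve $L^*LW=L^*K_0$, and put $\sigma_0=K_0-LW$. The operator $L^*L$ is invertible for $h$. In (A) this is our hypothesis, and in (B) it holds because a conformal Killing field which vanishes on a hypersurface is zero. It is thus uniformly invertible for $h_0$ near $h$. Hence $\sigma_0$ is TT, and $\sigma_0\to K$ in $C^\infty(Y)$ as $h_0\to h$. We now fix $h_0$.

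\emph{Step 2: a local projection on TT tensors.} An elliptic projection would destroy the branching in (\ref{branch}), so we need a differential one. The idea that a generic underdetermined operator has a differential right inverse is Gromov's \cite{Gromov}. The case we need has a short proof.

Let $w(W)=(W,dW,\dv W,\nabla\dv W)$, a section of a bundle of rank ten. The usual prolongation of the conformal Killing equation (Eqs.~(2.9)--(2.12) of \cite{BCS}), with its right-hand side kept, reads
\[
D\,w(W)=A(LW).
\]
Here $D$ is an analytic connection and $A$ is an analytic linear differential operator. Parallel sections of $D$ correspond to conformal Killing fields. If $\Omega$ is the curvature of $D$, repeated differentiation gives
\begin{equation}
(D^j\Omega)\,w(W)=A_j(LW),\qquad j=0,1,\dots,
\end{equation}
with analytic differential operators $A_j$.

For an analytic connection, the values of all $D^j\Omega$ at any one point span the Lie algebra of the restricted holonomy group (\cite{KN}, Chapter II, Section 10). A nonzero vector annihilated by all of them would extend to a parallel section on the universal cover. This would give a conformal Killing field near $p$, which is excluded. By compactness there is an $N$ such that the bundle map $E=(\Omega,D\Omega,\dots,D^N\Omega)$ is injective at every point of $Y$. It has the analytic left inverse $(E^*E)^{-1}E^*$. We obtain an analytic differential operator $\mathcal M$ with $\mathcal MLW=W$ for all $W$. Define
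\begin{equation}\label{Pi}
\Pi=1-\mathcal M^*L^* .
\end{equation}
Then $L^*\Pi=0$. So $\Pi$ maps trace-free tensors to TT tensors, and it fixes TT tensors.

\emph{Step 3: switching off $\sigma_0$ near $p$.} We claim that there are smooth TT tensors $\sigma$ which vanish near $p$, equal $\sigma_0$ outside $B'$, and are arbitrarily close to $\sigma_0$ in $L^8$.

Take $\chi\in C_c^\infty(B')$ equal to one near $p$, and put $\sigma_1=\Pi(\chi\sigma_0)$. This tensor is TT, is supported in $B'$, and equals $\sigma_0$ near $p$. It suffices to approximate $\sigma_1$ in $L^8$ by tensors $\Pi\omega$ with $\omega\in C_c^\infty(B'\setminus\{p\})$. Then $\sigma=\sigma_0-\sigma_1+\Pi\omega$ has the stated properties. By the Hahn--Banach theorem, we must show that a trace-free $f\in L^q(B')$, $q=8/7$, which annihilates all such $\Pi\omega$ also annihilates $\sigma_1$.

For such an $f$ we have $\Pi^*f=0$ away from $p$. That is, $f=LW$ there, with $W=\mathcal Mf$. Elliptic regularity gives $W\in W^{1,q}_{\rm loc}(B'\setminus\{p\})$. To control $W$ at $p$ we use the trace-free Korn inequality of Reshetnyak \cite{Resh}. For a flat three-dimensional half-ball $V$ and a ball $V'\Subset V$ it states that
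\begin{equation}
\|W\|_{W^{1,q}(V)}\le C\big(\|LW\|_{L^q(V)}+\|W\|_{L^q(V')}\big).
\end{equation}
It also holds for $h_0$ on small half-balls near $p$. After rescaling, $h_0$ is $C^1$-close to a flat metric, and the error is absorbed on the left.

Apply the inequality to a half-ball centered at $p$, translated by a distance $\eta$ away from $p$ along its axis. The right side stays bounded as $\eta\to0$, so $W\in W^{1,q}$ on the half-ball itself. Six such half-balls cover a punctured ball. A point is removable for $W^{1,q}$, since almost every line misses it. Hence $f=LW$ on all of $B'$, and
\[
\int\langle f,\sigma_1\rangle=\int\langle W,L^*\sigma_1\rangle=0 .
\]
This proves the claim. We now fix $\sigma$.

\emph{Step 4: branching.} Choose an analytic function $r$ on $Y$ with zero as a regular value, such that $\{r\le0\}$ is a small ball around $p$ in the interior of $\{\sigma=0\}\cap B'$. Let $d$ be the order of $\Pi$. The operator
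\begin{equation}
\tilde\Pi=r^{-3/2}\circ\Pi\circ r^{d+3/2}
\end{equation}
contains only nonnegative integer powers of $r$. Its coefficients are therefore analytic on all of $Y$.

The tensor $\omega_0=r^{-d-3/2}\sigma$, extended by zero, is smooth, and $\tilde\Pi\omega_0=r^{-3/2}\sigma$. Take an analytic trace-free $\omega$ close to $\omega_0$ in $C^\infty(Y)$, and put $k=\tilde\Pi\omega$. The operator $\tilde\Pi$ is not zero, because the underdetermined equation $L^*\sigma=0$ has nonzero local solutions. So we can also arrange that $k\not\equiv0$.

Now $k$ is analytic and trace-free on $Y$, and $r^{3/2}k$ is TT for $r>0$. The analytic function $\rho=r^3|k|^2$ is uniformly close to $|\sigma|^2$. By Steps 1 and 3, $\rho$ can be made arbitrarily close to $|K|^2$ in $L^4(Y)$. It is also close to $|K|^2$ in $C^{\ell+1}(Y\setminus B')$.

\emph{Step 5: the Hamiltonian constraint.} Consider on $Y$ the Lichnerowicz equation
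\begin{equation}\label{Lich}
-8\Delta_{h_0}v+R(h_0)\,v-2\Lambda v^5-\rho\,v^{-7}=0,
\end{equation}
with $v=1$ on $\partial Y$ in case (B). The function $\rho$ changes sign with the signature, so this one equation serves for both regions.

For $(h_0,\rho)=(h,|K|^2)$ it is solved by $v=1$, since $R(h)=2\Lambda+|K|^2$. Its linearization there is $8J$. Apply the implicit function theorem in $W^{2,4}(Y)\subset C^1(Y)$, with parameters $(h_0,\rho)\in C^2\times L^4$. It gives a positive solution close to $1$. This solution is analytic in the interior of $Y$, because the equation is elliptic and analytic. By interior Schauder estimates it is $C^\ell$-close to $1$ on any fixed compact subset of $\operatorname{int}Y\setminus\overline{B'}$. Put
\begin{equation}\label{data}
h'=v^4h_0,\qquad K'=r^{3/2}v^{-2}k .
\end{equation}
For $r>0$ these data satisfy the vacuum constraints, and they have the form (\ref{branch}). Theorem \ref{T2} now gives an edge kink for every odd $m\ge3$, for instance with $\varphi=\tanh^m(\lambda r)$. The local solutions agree on overlaps by uniqueness. This completes case (A).

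\emph{Step 6: gluing in case (B).} We use the local gluing theorem of Corvino and Schoen and of Chru\'sciel and Delay \cite{CS,CD}. Suppose that smooth vacuum data have no nonzero Killing initial data on an annulus. Then there is an $\ell$ such that any smooth vacuum data sufficiently $C^\ell$-close to them on the closed annulus can be joined to them. That is, there are smooth vacuum data on the annulus which match the second set to infinite order at the inner boundary, and the first set at the outer boundary.

Take an annulus surrounding $B'$ in the interior of $Y$. It has no Killing initial data, since these would generate a Killing field \cite{Mon}. We obtain smooth Lorentzian vacuum data on $X_+$, the complement in $X$ of the ball $\{r\le0\}$. They equal (\ref{data}) near $S$ and $(h,K)$ outside $B$. Let $\mathcal D$ be their maximal globally hyperbolic development \cite{CBG}. It contains the original domain of dependence of $X\setminus\overline B$.

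It remains to attach the analytic kink to $\mathcal D$. In the kink, causal curves obey $|dr/dt|\le Cr^{m/2}$, so they cannot reach $r=0$ in finite $t$. For small $r_1$ and $t_0$, the set $\{0<r<r_1,\ |t|<t_0\}$ thus lies in the domain of dependence of the initial slice. It embeds isometrically in $\mathcal D$, and we glue $\{r<r_1,\ |t|<t_0\}$ to $\mathcal D$ along it.

The result is Hausdorff. Indeed, take a sequence in the overlap which tends to $\Sigma$. Its $t$-lines meet $X_+$ at points with $r\to0$. The causal past and future of a compact subset of $\mathcal D$ meet $X_+$ in a compact set, so the sequence has no limit in $\mathcal D$. The same gluing extends the Lorentzian region in case (A) to its maximal development. We have proved our main result.

\begin{theorem}\label{T3}
Let $m\ge3$ be odd, and let $B$ be any coordinate ball around $p$.
\begin{enumerate}
\item In case (A), for every $\ell$ and $\epsilon>0$ there is an analytic vacuum edge kink of order $m$ on $X\times(-t_0,t_0)$, for some $t_0>0$, with the following properties. Its Euclidean region meets $t=0$ in a ball inside $B$. Its data differ from $(h,K)$ by less than $\epsilon$ in $C^\ell(X\setminus B)$.
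\item In case (B) there is a smooth vacuum edge kink of order $m$, analytic near $\Sigma$. Its Lorentzian region is globally hyperbolic and contains an isometric copy of the domain of dependence of $X\setminus\overline B$.
\end{enumerate}
Neither solution is a real tunneling geometry, and both have bounded curvature near $\Sigma$ if $m\ge7$.
\end{theorem}

We turn to inflation. Let $a^3$ be the volume element of a geodesic congruence normal to a spacelike slice, and let a prime denote the proper time derivative. Inflation means expansion with $a''>0$. The Raychaudhuri equation is
\begin{equation}\label{Ray}
3a''/a=-R_{nn}-|\text{shear}|^2,
\end{equation}
and it contains no term due to the kink. There are three cases to discuss.
\begin{enumerate}
\item The nonstatic solutions of \cite{BD} have $P\neq0$ at $t=0$, so by Theorem \ref{T1} they violate the dominant energy condition. The growing ones have $a\propto\exp(c\tau^{2/3})$ with $c>0$ near the transition. Then
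\[
a''/a=-\tfrac29c\,\tau^{-4/3}+\tfrac49c^2\tau^{-2/3}.
\]
This is negative as $\tau\to0$, the limit in which these solutions were derived. They decelerate there.

\item In vacuum $R_{nn}=-\Lambda$. By (\ref{Ray}), no kink of either kind inflates if $\Lambda\le0$.

\item Let $\Lambda>0$, normalized to $\Lambda=3$. Take the Berger sphere with $R=6$ and fiber squashing factor $\varepsilon$, and put $K=0$. The eigenvalue of $-\Delta$ which equals $3$ on the round sphere becomes $3(2+\varepsilon^{-2})/(4-\varepsilon^2)$. This differs from $3$ for $\varepsilon\neq1$. So $J$ is invertible for $\varepsilon\neq1$ close to $1$, and case (A) applies.

We obtain edge kinks whose data outside $B$ are arbitrarily close to those of the de Sitter throat. In de Sitter space light from the throat covers an angle less than $\pi/2$. So for small $B$ the domain of dependence of $X\setminus\overline B$ contains all comoving geodesics starting near the antipode of $p$. Along them $a=\cosh\tau$. By Cauchy stability, for every $\mathcal N$ there are vacuum edge kinks in which an open set of observers sees more than $\mathcal N$ e-folds of accelerated expansion.
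\end{enumerate}

\section{Conclusion}

We have classified the junctions that the dominant energy condition allows when one eigenvalue of the metric changes sign to a fixed finite order. The totally geodesic junction is forced for a simple zero, and more generally for a transverse radical. From the third order on there is a second possibility. For the solutions constructed here, $K$ vanishes at a two-dimensional edge and branches there, and its continuation is real again on the Euclidean side.

The two kinds carry very different information. An analytic vacuum time kink requires $K=0$ on a whole three-dimensional slice. Edge kinks approximate all nondegenerate maximal data, and in the smooth category they reproduce any vacuum space-time without local symmetry outside the causal future and past of a small ball. Signature change with bounded curvature therefore does not by itself select the initial state. Nor does it drive inflation, which in vacuum requires $\Lambda>0$.

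Some limits should be kept in mind. The Euclidean region is constructed only for a finite interval of $t$, and near an edge kink it lies beside the Lorentzian region and not in its past. The curvature is bounded at the edge, but one of its derivatives is not. The approximation by globally analytic solutions is proved only for maximal data. Metrics which lose more than one rank, or vanish to infinite order, are not covered.

\end{document}
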